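\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\langle\gamma\rangle}

\title[Nonexistence of traveling waves for Darcy flow]{Traveling gravity waves for Darcy flow:\\ nonexistence in three and higher dimensions}
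\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider periodic gravity waves on a deep fluid that obeys Darcy's law and is forced by a traveling external pressure. Waves are known to exist when either the pressure or the speed is small. We prove that in three and higher dimensions, at every nonzero speed, there are pressures that generate no traveling wave. Among vertically uniform pressures of class $C^{1,\alpha}$ for all $\alpha<1$, nonexistence is generic near every pressure that carries a smooth wave violating the Rayleigh--Taylor condition, whereas waves satisfying this condition strictly persist. Among pressures that also depend on the height, we find $C^\infty$ examples of nonexistence that are arbitrarily small in $C^1$.
\end{abstract}
\maketitle

\section{Introduction}
Traveling waves on an inviscid fluid have been studied since Stokes \cite{Stokes}, and their theory now reaches waves of extreme form \cite{Survey}. On a horizontal layer of viscous fluid, a traveling wave has to be supplied with energy. The basic question of the viscous theory is therefore one of solvability:

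\smallskip
\emph{Does every traveling force, of any size and speed, generate a traveling wave?}
\smallskip

For small forces the answer is yes. This was shown by Leoni and Tice \cite{LT} for the Navier--Stokes equations and by Nguyen and Tice \cite{NT} for Darcy flow. For large forces there are two methods. Brownfield and Nguyen \cite{BN} perturbed a fluid at rest, and showed that in every dimension any $C^{1,\alpha}$ pressure generates a Darcy wave if it moves slowly enough. Banihashemi and Nguyen \cite{BaN} carried this over to Stokes and Navier--Stokes flows with surface tension. The other method is global continuation. Nguyen \cite{Ng} applied it to Darcy flow with surface tension. Nguyen and Stevenson \cite{NS} removed the surface tension in two dimensions, and obtained a connected set of waves along which either the forcing becomes arbitrarily large or the surface degenerates. Their proof uses conformal maps and an ellipticity that is particular to the plane. None of these results decides the question for three-dimensional gravity waves.

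We show that for Darcy flow in three and higher dimensions the answer is no, and that the obstruction is the Rayleigh--Taylor condition. The conclusion is global. It excludes waves of every amplitude and slope, including those that lie on no branch of solutions.

\subsection{The traveling wave problem}
Let $\T=\Rr/2\pi\mathbb Z$ and $M=\T^d\times\Rr$, with points $Y=(x,y)$. The physical case is $d=2$. After scaling, the velocity and pressure of the fluid satisfy $u+\na p=-e_y$ and $\di u=0$. On the free surface, $p$ equals an external pressure $\phi(x-\gamma te_1,y)$. For a wave of speed $\gamma$, the potential $\psi=p+y$ solves, in the moving frame,
\begin{equation}\label{system}
\Delta\psi=0\ \text{ in }\Omega,\qquad \psi=y+\phi\ \text{ and }\ (\na\psi+\gamma e_1)\cdot\nu=0\ \text{ on }\Sigma=\p\Omega,
\end{equation}
where $\nu$ is the outer unit normal. We consider infinite depth, and pressures $\phi\in C^1(M)$ with $\phi$ and $\na\phi$ bounded.

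\begin{defi}\label{def:wave}
A traveling wave is a connected Lipschitz domain $\Omega\subset M$, with $\{y<-R\}\subset\Omega\subset\{y<R\}$ for some $R$, such that the bounded harmonic function $\psi$ with boundary values $y+\phi$ satisfies
\begin{equation}\label{weak}
\int_\Omega(\na\psi+\gamma e_1)\cdot\na w=0\qquad\text{for all }w\in C_c^\infty(M).
\end{equation}
We call $M\setminus\overline\Omega$ the air.
\end{defi}

In \cite{BN,Ng} the pressure is \emph{vertically uniform}, $\phi=\phi(x)$, and $\Omega=\{y<\eta(x)\}$. The problem then reads
\begin{equation}\label{tw}
\gamma\p_1\eta=G[\eta](\eta+\phi),
\end{equation}
where $G[\eta]$ is the Dirichlet--Neumann operator. A \emph{Lipschitz solution} of \eqref{tw} is a Lipschitz function whose subgraph is a traveling wave. Adding a constant to a solution gives another one.

Let $\chi$ be the indicator function of $\Omega$, and put
\[
P=\chi\,(\psi-y-\phi),\qquad X=\na\phi+\gamma e_1+e_y .
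\]
Thus $P$ is the excess of the fluid pressure over the external one. On $\Sigma$ we have $\p_\nu P=-X\cdot\nu$, so the \emph{Rayleigh--Taylor condition} $\p_\nu P\le0$ means $X\cdot\nu\ge0$. For \eqref{tw} it becomes
\begin{equation}\label{RT}
H_\phi\cdot\na\eta\le1\quad\text{a.e.},\qquad H_\phi:=\gamma e_1+\na_x\phi .
\end{equation}
It is not part of the definition of a wave, and at every nonzero speed there are smooth waves that violate it.

\subsection{Main results}
Let $\cP=\bigcap_{\alpha<1}C^{1,\alpha}(\T^d)$, with its Fr\'echet topology. Smooth functions are dense in $\cP$. A subset is \emph{residual} if it contains a countable intersection of dense open sets; such a set is dense. Our first result says that a generic pressure forces the Rayleigh--Taylor condition on all of its waves.

\begin{theo}\label{theo:generic}
Let $d\ge2$ and $\gamma\in\Rr$. There is a residual set $\cR_\gamma\subset\cP$ such that, for $\phi\in\cR_\gamma$, every Lipschitz solution of \eqref{tw} satisfies \eqref{RT}.
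\end{theo}

This leads to a dichotomy for solvability near any smooth wave, apart from a borderline case.

\begin{theo}\label{theo:main}
Let $d\ge2$, $\gamma\in\Rr$ and $\alpha\in(0,1)$, and let $\eta_*,\phi_*\in C^\infty(\T^d)$ solve \eqref{tw}.
\begin{itemize}
\item[(i)] If $\max H_{\phi_*}\cdot\na\eta_*>1$, there is $\delta>0$ such that \eqref{tw} has no Lipschitz solution for any $\phi\in\cR_\gamma$ with $\|\phi-\phi_*\|_{C^{1,\alpha}}<\delta$. Such a pair $(\eta_*,\phi_*)$ exists for every $\gamma\ne0$.
\item[(ii)] If $\max H_{\phi_*}\cdot\na\eta_*<1$, there is $\delta>0$ such that \eqref{tw} has a $C^{1,\alpha}$ solution whenever $\|\phi-\phi_*\|_{C^{1,\alpha}}<\delta$.
\end{itemize}
\end{theo}

Part (ii) is a routine application of the implicit function theorem, included to show that the hypothesis of (i) is the right one. At large speeds that hypothesis can be read off from the pressure.

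\begin{coro}\label{coro}
Let $d\ge2$ and $\alpha\in(0,1)$. Suppose that $\phi_0\in C^\infty(\T^d)$ satisfies $\int_\T\phi_0\,dx_1=0$ and $\max|D|\phi_0>1$. There are $\delta,\gamma_0>0$ such that \eqref{tw} has no Lipschitz solution if $|\gamma|\ge\gamma_0$, $\phi\in\cR_\gamma$ and $\|\phi-\phi_0\|_{C^{1,\alpha}}<\delta$.
\end{coro}

For example, let $A>1$. A generic pressure near $A\cos x_1$ generates a wave at every small speed, by \cite{BN}, and at no rational speed with $|\gamma|\ge\gamma_0$.

One may ask whether nonexistence is due only to the limited smoothness of $\phi$, or to the restriction to graphs. Our last result shows that it occurs without either. Here the pressure depends on the height, as is allowed in \cite{NT,NS}. We say that a wave has \emph{connected air sections} if the air meets each hyperplane $\{x_2=c\}$ in a connected set. This holds for all graphs, and it permits arbitrary overhanging along the direction of propagation.

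\begin{theo}\label{theo:smooth}
Let $d\ge2$ and $\gamma\ne0$, and let $\theta\in C^\infty(\T)$ satisfy $1+\theta'/\gamma>0$. The pressure $\phi_*=\theta(x_1+y/\gamma)$ generates an explicit smooth wave $\Omega_*$, independent of $x_2,\dots,x_d$. Suppose that $\Omega_*$ violates the Rayleigh--Taylor condition at some point. Then there are functions $\beta_n\to0$ in $C^\infty(\T)$ such that, for all large $n$, the pressure
\[
\phi=\theta(x_1+y/\gamma)+\beta_n(x_2)
\]
generates no traveling wave with connected air sections.

The hypothesis is met by functions $\theta$ of arbitrarily small $C^1$ norm for which $\p\Omega_*$ is a graph.
\end{theo}

\begin{rema}
We do not know whether a pressure that is both $C^\infty$ and vertically uniform can fail to generate a wave. Theorem \ref{theo:main} and Lemma \ref{lemm:compact} do show that, for each $N$, there are trigonometric polynomials arbitrarily close to $\phi_*$ that have no wave of slope at most $N$. We do not treat finite depth.
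\end{rema}

These results have a classical linear counterpart. The cokernel of the linearization of \eqref{system} consists of the harmonic functions $w$ with $X\cdot\na w=0$ on $\Sigma$. This oblique derivative problem becomes tangential where $X\cdot\nu=0$. In three or more dimensions, tangential problems can have an infinite-dimensional kernel or cokernel, as shown by H\"ormander \cite{Hor} and by Egorov and Kondrat'ev \cite{EK}. The use of Baire's theorem to produce unsolvable equations goes back to Lewy \cite{Lewy}. Linear theory says nothing, however, about waves that are rough or far from a given one, and we never linearize in the proofs of nonexistence.

We work instead with the identity $\Delta P+\di(\chi X)=0$. If the Rayleigh--Taylor condition fails, some integral curve of $X$ grazes the surface from above. We perturb the pressure in a thin lane along this curve, and test the identity against an almost harmonic function that is singular just above it. The perturbation contributes a term of one sign which the other terms cannot balance. Testing against harmonic functions is in the spirit of Richardson's moments \cite{Ric}. For Theorem \ref{theo:smooth} we integrate $P$ along straight lines, which is an oblique form of Baiocchi's transform \cite{Bai}. Both arguments need a horizontal direction transverse to the flow, so neither applies when $d=1$.

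Section \ref{sec:pressure} collects the properties of $P$. Section \ref{sec:generic} proves Theorem \ref{theo:generic}, Section \ref{sec:non} proves Theorem \ref{theo:main} and Corollary \ref{coro}, and Section \ref{sec:smooth} proves Theorem \ref{theo:smooth}.

\begin{nota}
The operator $|D|$ is the Fourier multiplier $\sqrt{-\Delta_x}$. We write $\mathring C^{k,\alpha}$ for the functions in $C^{k,\alpha}(\T^d)$ of mean zero, and $\g=\sqrt{1+\gamma^2}$. Objects associated with a reference wave carry a star. The positive constants $c$ and $C$ may change from line to line.
\end{nota}

\section{The pressure of a traveling wave}\label{sec:pressure}
\subsection{Known results}
We use the $L^2$ theory of harmonic functions in Lipschitz domains, due to Dahlberg \cite{Dah}, Jerison and Kenig \cite{JK} and Verchota \cite{Ver}. See \cite{MT} for domains in compact manifolds.

\begin{prop}\label{prop:known}
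Let $D$ be a Lipschitz domain in a flat torus, and let $v\in C(\overline D)$ be harmonic with Lipschitz boundary values. Then the nontangential maximal function of $\na v$ is in $L^2(\p D)$, and $\na v$ has nontangential limits almost everywhere. The tangential part of the limit is the gradient of $v|_{\p D}$, and its normal part is the weak normal derivative of $v$. Moreover, $\na v$ is the integral of its boundary values against harmonic measure.
\end{prop}

\subsection{Gradient bounds and compactness}
\begin{lemm}\label{lemm:P}
Let $\Omega$ be a traveling wave.
\begin{itemize}
\item[(i)] We have $\na P=-(X\cdot\nu)\nu$ a.e.\ on $\Sigma$, and $\na\psi$ is the integral of its boundary values against the harmonic measure of $\Omega$. The function $P$ is Lipschitz on $M$, with $|\na P|\le2\sup|X|$.
\item[(ii)] In the sense of distributions on $M$,
\begin{equation}\label{identity}
\Delta P+\di(\chi X)=0 .
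\end{equation}
\item[(iii)] For every $Y_0\in\Sigma$ and $\tau\in\Rr^{d+1}$,
\begin{equation}\label{ball}
\limsup_{\Omega\ni Y\to Y_0}\tau\cdot\na P(Y)\le\tfrac12\big(|X(Y_0)||\tau|-X(Y_0)\cdot\tau\big).
\end{equation}
\end{itemize}
\end{lemm}

\begin{proof}
Apply Proposition \ref{prop:known} in $\Omega\cap\{y>-R'\}$, with $R'>R$. The two boundary conditions give
\[
\na\psi+\gamma e_1=X-(X\cdot\nu)\nu\quad\text{a.e. on }\Sigma.
\]
Since $\psi$ is bounded, $\na\psi$ decays as $y\to-\infty$. The harmonic measure of $\{y=-R'\}$ tends to zero as $R'\to\infty$, so $\na\psi$ is represented by its values on $\Sigma$. In particular $|\na\psi+\gamma e_1|\le\sup|X|$. Now $\na\psi+\gamma e_1=\na P+X$ in $\Omega$, and $P$ is continuous and vanishes outside $\Omega$. This proves (i) and turns \eqref{weak} into \eqref{identity}.

On $\Sigma$ we have $|\na P+X/2|=|X|/2$. Hence the boundary values of the harmonic function $\tau\cdot(\na P+X)$ are bounded above by the continuous function $\frac12(|X||\tau|+X\cdot\tau)$. Harmonic measure concentrates at $Y_0$ as $Y\to Y_0$, which gives (iii).
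\end{proof}

\begin{lemm}\label{lemm:compact}
Let $\phi_j\to\phi$ in $C^1(\T^d)$, and let $\eta_j$ be Lipschitz solutions of \eqref{tw} with pressures $\phi_j$, mean zero and $\|\na\eta_j\|_{L^\infty}\le N$. Then a subsequence converges uniformly to a solution with pressure $\phi$.
\end{lemm}

\begin{proof}
The $P_j$ are uniformly Lipschitz by Lemma \ref{lemm:P}, and the $\psi_j$ are uniformly bounded by the maximum principle. Along a subsequence, $\eta_j\to\eta$ uniformly and $P_j\to P$ locally uniformly. The limit $P$ vanishes on $\{y\ge\eta\}$, and $P+y+\phi$ is bounded and harmonic in $\{y<\eta\}$. Finally, \eqref{identity} passes to the limit.
\end{proof}

\section{Generic validity of the Rayleigh--Taylor condition}\label{sec:generic}
Condition \eqref{RT} says that $\eta(x(s))-s$ does not increase along the integral curves of $H_\phi$. We show that a small perturbation of the pressure enforces this, up to a prescribed error, along one curve and for all waves of a given slope.

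\begin{prop}\label{prop:lane}
Let $d\ge2$, $\phi_0\in C^\infty(\T^d)$, $N\ge1$, $\sigma>0$ and $\alpha\in(0,1)$. Let $x(\cdot)$ be a nonconstant integral curve of $H_{\phi_0}$. For all small $r>0$ there is $\beta_r\in C^\infty(\T^d)$ with the following properties.
\begin{itemize}
\item[(i)] $\na\beta_r=0$ on $x([0,\sigma])$, and $\beta_r\to0$ in $C^{1,\alpha'}$ as $r\to0$, for every $\alpha'<\alpha$.
\item[(ii)] Every solution of \eqref{tw} with pressure $\phi_0+\beta_r$ and $\|\na\eta\|_{L^\infty}\le N$ satisfies
\[
\eta(x(\sigma))-\eta(x(0))<\sigma+1/N .
\]
\end{itemize}
\end{prop}

\begin{proof}
Fix an integer $k>d$ with
\begin{equation}\label{k}
\frac{k(d+1)}{k+1}>d+\alpha .
\end{equation}
No constant below depends on $r$ or $\eta$.

\emph{Step 1. The perturbation.} Put $T=\sigma+N\pi\sqrt d$. If the orbit of $x(\cdot)$ is closed, let $\Gamma$ be this orbit. Otherwise let $\Gamma$ be the embedded arc $x([-1,T+1])$. Fix a smooth nonincreasing function $b$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$, and set
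\[
\beta_r=r^{1+\alpha}\,b\big(\dist(\cdot,\Gamma)/r\big).
\]
When $\Gamma$ is an arc, we multiply this by a fixed cutoff in the parameter along $\Gamma$, equal to $1$ on $[-\frac12,T+\frac12]$ and to $0$ near the ends. Then $\|\beta_r\|_{C^1}=O(r^\alpha)$ and $\|\beta_r\|_{C^2}=O(r^{\alpha-1})$, and (i) follows.

We lift everything to $\Rr^{d+1}$, where \eqref{identity} still holds. The lifted curve is injective, because $\gamma x_1+\phi_0$ increases strictly along it. Choose an orthonormal frame $f_1(s),\dots,f_{d-1}(s)$ normal to $x'(s)$ in $\Rr^d$, with each $f_i'$ parallel to $x'$. For a small fixed $r_1$, the formula
\[
x=x(s)+\sum_i\varrho_if_i(s),\qquad s\in[0,T],\quad|\varrho|<2r_1,
\]
defines coordinates on a tube in which $\beta_r=r^{1+\alpha}b(|\varrho|/r)$. The gradients $\na\varrho_i$ are orthonormal and are orthogonal to $\na s$. At $\varrho=0$ we have $|\na s|=|x'|^{-1}$, $H_{\phi_0}\cdot\na s=1$ and $H_{\phi_0}\cdot\na\varrho_i=0$.

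\emph{Step 2. The test function.} Suppose that $\eta$ violates (ii). Define
\[
y_0=\max_{0\le s\le T}\big(\eta(x(s))-s\big),\qquad h(s)=y_0+s-\eta(x(s))\ge0 .
\]
Thus $h$ is the gap between the surface and the integral curve $(x(s),y_0+s)$ of $X_0=(H_{\phi_0},1)$. It vanishes somewhere, and its Lipschitz constant is at most $C$. By assumption $h(0)\ge1/N$. Since the oscillation of $\eta$ is at most $N\pi\sqrt d$, we also have $h(T)\ge h(0)$. Hence $h\ge1/(2N)$ on $[0,\ell]\cup[T-\ell,T]$ for a fixed $\ell>0$.

Let $W(V,\varrho)$ be the multiple of $\p_V^{k-d+2}$ of the fundamental solution of the Laplacian in $\Rr^d$ for which $W(V,0)=V^{-k}$ when $V>0$. It is harmonic away from the origin, homogeneous of degree $-k$, and radial in $\varrho$. On the positive axis $\Delta_\varrho W=-k(k+1)V^{-k-2}$, so there is $\delta_0>0$ such that
\begin{equation}\label{signW}
\varrho\cdot\na_\varrho W\le-c|\varrho|^2V^{-k-2}\qquad\text{for }|\varrho|\le\delta_0V .
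\end{equation}

Put $\lambda(s)=(1+|x'(s)|^{-2})^{-1/2}\in[c,1]$. Fix $\Lambda\ge2N$ with $\Lambda\min\lambda\ge2/\delta_0$, and set
\[
\eps=\Lambda r,\qquad V=\lambda(s)\,(y_0+s+\eps-y),\qquad\zeta=(V,\varrho)\in\Rr^d .
\]
Since $\na V=\lambda(\na s-e_y)+(\lambda'/\lambda)V\na s$, we have, for bounded $\zeta$,
\[
\na\zeta_i\cdot\na\zeta_j=\delta_{ij}+O(|\zeta|),\qquad\Delta\zeta_i=O(1),\qquad X_0\cdot\na\zeta_i=O(|\zeta|).
\]
As $W$ is harmonic, it follows that
\begin{equation}\label{almost}
\big|\Delta[W(\zeta)]\big|\le C|\zeta|^{-k-1},\qquad\big|X_0\cdot\na[W(\zeta)]\big|\le C|\zeta|^{-k}.
\end{equation}

The slope bound gives $|\eta(x)-\eta(x(s))|\le N|\varrho|$. Therefore, within the tube,
\begin{equation}\label{fluid}
\{V/\lambda>\eps+h+N|\varrho|\}\subset\Omega\subset\{V/\lambda>\eps+h-N|\varrho|\}.
\end{equation}
Since $P$ is uniformly Lipschitz and vanishes on $\Sigma$, we deduce that
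\begin{equation}\label{sizes}
|\zeta|\ge c\,(\eps+h(s))\quad\text{and}\quad|P|\le C(\eta-y)\le C|\zeta|\qquad\text{in the fluid part of the tube}.
\end{equation}

Choose nonnegative cutoffs $\omega\in C_c^\infty(0,T)$ and $\kappa\in C_c^\infty(-2r_1,2r_1)$, equal to $1$ on $[\ell,T-\ell]$ and $[-r_1,r_1]$ respectively, and let
\[
w=\omega(s)\,\kappa(V)\,\kappa(|\varrho|)\,W(\zeta).
\]
By \eqref{sizes}, the singular curve $\{\zeta=0\}$ is at a positive distance from $\overline\Omega$. We may therefore test \eqref{identity} against $w$. Since $X=X_0+\na\beta_r$, this gives
\begin{equation}\label{I}
I:=\int_\Omega\na\beta_r\cdot\na w=\int_\Omega\big(P\Delta w-X_0\cdot\na w\big).
\end{equation}

\emph{Step 3. Upper bound.} At fluid points where a cutoff has a nonzero derivative we have $|\zeta|\ge c$; for $\omega$ this follows from \eqref{sizes} and the choice of $\ell$. By \eqref{almost} and \eqref{sizes}, the last integrand in \eqref{I} is thus bounded by $C|\zeta|^{-k}$. Integrating over $|\zeta|\ge c(\eps+h)$ and using H\"older's inequality, we obtain
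\begin{equation}\label{upper}
I\le C\int_0^T(\eps+h)^{d-k}\,ds\le CJ^{\frac{k-d}{k+1}},\qquad J:=\int_0^T(\eps+h)^{-k-1}\,ds .
\end{equation}

\emph{Step 4. Lower bound.} Let $r<r_1$. The function $\beta_r$ is supported in $|\varrho|\le r$, and each $\na\varrho_i$ is orthogonal to $\na s$ and $\na V$. Hence
\[
\na\beta_r\cdot\na w=r^\alpha\,\omega(s)\kappa(V)\,b'(|\varrho|/r)\,|\varrho|^{-1}\varrho\cdot\na_\varrho W .
\]
At fluid points with $|\varrho|\le r$, \eqref{fluid} gives $V\ge\lambda\eps/2\ge r/\delta_0$. So \eqref{signW} applies, and
\[
\na\beta_r\cdot\na w\ge c\,r^\alpha\,\omega\kappa\,|b'(|\varrho|/r)|\,|\varrho|\,V^{-k-2}\ge0\qquad\text{in }\Omega .
\]
Put $h_0=\min\{1/(4N),r_1/8\}$ and assume that $\eps\le h_0$. If $h(s)\le h_0$, the set
\[
|\varrho|\le r,\qquad2(\eps+h)\le V/\lambda\le4(\eps+h)
\]
lies in the fluid by \eqref{fluid}, and $\omega\kappa=1$ on it. Keeping only these points, we find
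\[
I\ge c\,r^{d+\alpha}\int_{\{h\le h_0\}}(\eps+h)^{-k-1}\,ds .
\]
The last integral is at least $c\eps^{-k}$, because $h$ is Lipschitz and has a zero. It differs from $J$ by at most $C$. So for small $r$ we have $J\ge c\,r^{-k}$ and $I\ge c\,r^{d+\alpha}J$. Together with \eqref{upper}, this yields
\[
r^{d+\alpha}\le CJ^{-\frac{d+1}{k+1}}\le Cr^{\frac{k(d+1)}{k+1}} .
\]
By \eqref{k}, this is impossible for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:generic}]
Let $N\ge1$ be an integer, let $\sigma>0$ be rational, and let $x_0$ belong to a fixed countable dense subset of $\T^d$. Define $E=E(N,\sigma,x_0)$ as the set of $\phi\in\cP$ for which there exist a solution $\eta$ with $\|\na\eta\|_{L^\infty}\le N$ and an integral curve of $H_\phi$ such that
\[
x(0)=x_0,\qquad\eta(x(\sigma))-\eta(x_0)\ge\sigma+1/N .
\]
This set is closed, by Lemma \ref{lemm:compact} and the Arzel\`a--Ascoli theorem.

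Suppose that $E$ has an interior point. Then it contains a set $\{\phi\in\cP:\|\phi-\phi_0\|_{C^{1,\alpha'}}<\delta\}$ with $\phi_0$ smooth and $\alpha'<1$. The integral curve of $H_{\phi_0}$ through $x_0$ is unique, and it is nonconstant because $\phi_0\in E$. Apply Proposition \ref{prop:lane} to it with $\alpha\in(\alpha',1)$. By part (i), for small $r$ the smooth pressure $\phi_0+\beta_r$ belongs to $E$, and its unique integral curve through $x_0$ is unchanged on $[0,\sigma]$. This contradicts part (ii). So $E$ is nowhere dense, and the complement $\cR_\gamma$ of the union of all these sets is residual.

Now let $\eta$ be a Lipschitz solution that violates \eqref{RT}. Then $H_\phi\cdot\na\eta>1+2c$, with $c>0$, at some point $x_*$ where $\eta$ is differentiable. Take a small rational $\sigma$, and $x_0$ in the countable set with $|x_0-x_*|\le\sigma^2$. By Peano's theorem there is an integral curve starting at $x_0$, and it satisfies $x(\sigma)=x_*+\sigma H_\phi(x_*)+o(\sigma)$. Hence $\eta(x(\sigma))-\eta(x_0)\ge(1+c)\sigma$. Thus $\phi\in E(N,\sigma,x_0)$ for large $N$, and $\phi\notin\cR_\gamma$.
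\end{proof}

\section{Nonexistence near waves that violate the Rayleigh--Taylor condition}\label{sec:non}
We next show that a smooth wave with a point of negative excess pressure rules out all waves satisfying \eqref{RT}, for its own pressure and for nearby ones.

\begin{prop}\label{prop:slide}
Let $\alpha\in(0,1)$ and $K\ge1$. There is $\delta=\delta(d,\alpha,K)>0$, independent of $\gamma$, with the following property. Let $\eta_*,\phi_*\in C^\infty(\T^d)$ solve \eqref{tw}, and suppose that for some $Y_1\in\Omega_*$,
\[
\|\eta_*\|_{C^2}\le K,\qquad1/K\le\dist(Y_1,\Sigma_*)\le K,\qquad P_*(Y_1)\le-1/K .
\]
If $\|\phi-\phi_*\|_{C^{1,\alpha}}<\delta$, then no Lipschitz solution of \eqref{tw} with pressure $\phi$ satisfies \eqref{RT}.
\end{prop}

\begin{proof}
Suppose that $\eta$ is such a solution. The harmonic function $-\p_yP=1-\p_y\psi$ has boundary values $(X\cdot\nu)(\nu\cdot e_y)\ge0$. By Lemma \ref{lemm:P} it is nonnegative in $\Omega$, and therefore $P\ge0$.

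\emph{Step 1. A lower bound at a contact point.} Add a constant to $\eta$ so that $\eta\ge\eta_*$, with equality at some $x_0$. Put $Y_0=(x_0,\eta_*(x_0))$. For the rest of the proof, $\nu$ denotes the normal to $\Sigma_*$ at $Y_0$, and $X$ and $X_*$ are evaluated at $Y_0$.

Let $g=\phi-\phi_*$, and let $\tilde g$ be the bounded harmonic function in $\Omega_*$ equal to $g$ on $\Sigma_*$. By the Schauder estimates $\|\tilde g-g\|_{C^1(\Omega_*)}\le C\delta$, with $C=C(d,\alpha,K)$. The function $v=\psi-\psi_*-\tilde g$ is bounded and harmonic in $\Omega_*$, and it equals $P$ on $\Sigma_*$. Hence $v\ge0$. Moreover
\begin{equation}\label{decomp}
P=P_*+v+(\tilde g-g)\qquad\text{in }\Omega_* .
\end{equation}
At $Y_1$ this gives $v(Y_1)\ge1/K-C\delta\ge1/(2K)$ if $\delta$ is small. By Harnack's inequality and Hopf's barrier, $v\ge c_1\dist(\cdot,\Sigma_*)$ near $\Sigma_*$, where $c_1=c_1(d,K)>0$.

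We have $\na P_*(Y_0)=-(X_*\cdot\nu)\nu$ and $|X-X_*|\le C\delta$, and $\tilde g-g$ vanishes on $\Sigma_*$. After decreasing $\delta$, we deduce from \eqref{decomp} that for every $\tau$ with $\tau\cdot\nu<0$,
\begin{equation}\label{hopf}
\liminf_{s\downarrow0}\frac{P(Y_0+s\tau)}{s}\ge-\kappa\,\tau\cdot\nu,\qquad\kappa:=X\cdot\nu+\frac{c_1}2 .
\end{equation}

\emph{Step 2. The contradiction.} By \eqref{RT} and the continuity of $H_\phi$,
\[
\eta(x_0+sH_\phi(x_0))-\eta(x_0)\le s+o(s)\qquad\text{as }s\downarrow0.
\]
The same inequality then holds for $\eta_*$, which means that $X\cdot\nu\ge0$. In particular $\kappa>X\cdot\nu\ge0$, so $\tau=X/2-\kappa\nu$ satisfies $\tau\cdot\nu<0$. Integrating \eqref{ball} along the segment from $Y_0$ in this direction and comparing with \eqref{hopf}, we get
\[
-\kappa\,\tau\cdot\nu\le\tfrac12\big(|X||\tau|-X\cdot\tau\big),\qquad\text{that is,}\qquad|\tau|^2\le\tfrac12|X||\tau| .
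\]
But $|\tau|^2=|X|^2/4+\kappa(\kappa-X\cdot\nu)>|X|^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
(i) By hypothesis $\p_\nu P_*>0$ at some point of $\Sigma_*$, so $P_*$ is negative just below it. For $\phi$ near $\phi_*$, Proposition \ref{prop:slide} excludes the solutions that satisfy \eqref{RT}. For $\phi\in\cR_\gamma$, Theorem \ref{theo:generic} excludes all the others.

To obtain an example, let $0<a<1$ and consider
\[
x_1+iy=Z(\zeta)=\zeta+ia\,e^{-i\zeta},\qquad\IM\zeta\le0 .
\]
Since $\RE Z'>0$, this maps the lower half-plane conformally onto the region below a smooth periodic graph $y=\eta_*(x_1)$. The function $\psi_*=\gamma(\RE\zeta-x_1)$ is bounded and harmonic, and it satisfies the last condition in \eqref{system}. So $\eta_*$ solves \eqref{tw} with $\phi_*(x_1)=\psi_*(x_1,\eta_*(x_1))-\eta_*(x_1)$. On the surface, $1/Z'$ describes a circle of radius $a/(1-a^2)$ centered on the real axis. Hence $\p_y\psi_*=-\gamma\IM(1/Z')$ has maximum $|\gamma|a/(1-a^2)$, which exceeds $1$ when $\gamma\neq0$ and $a$ is close to $1$. The claim follows from the identity
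\begin{equation}\label{q}
q:=(1-\p_y\psi_*)\big|_{\Sigma_*}=\frac{1-H_{\phi_*}\cdot\na\eta_*}{1+|\na\eta_*|^2}.
\end{equation}

(ii) The map $(\eta,\phi)\mapsto G[\eta](\eta+\phi)-\gamma\p_1\eta$ is $C^1$ from $C^{1,\alpha}\times C^{1,\alpha}$ to $\mathring C^{0,\alpha}$, as one sees by flattening the domain and using the Schauder estimates. By the shape derivative formula \cite{Lan}, its derivative in $\eta$ at $(\eta_*,\phi_*)$ is
\[
Lf=G[\eta_*](qf)-\di(fB),\qquad B=(\gamma e_1+\na_x\psi_*)\big|_{\Sigma_*}.
\]
Here $q>0$ by \eqref{q}. So $L$ is a first-order pseudodifferential operator whose principal symbol has positive real part, and it is Fredholm of index zero from $C^{1,\alpha}$ to $C^{0,\alpha}$. Its cokernel consists of the smooth solutions of $qG[\eta_*]w+B\cdot\na w=0$. These are constant, by Hopf's lemma at a maximum of $w$. The kernel is thus one-dimensional, and it contains the constants. Hence $L:\mathring C^{1,\alpha}\to\mathring C^{0,\alpha}$ is an isomorphism, and the implicit function theorem applies.
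\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Define $\eta_*=\gamma^{-1}\p_1^{-1}|D|\phi_0$ and $\phi_*=G[\eta_*]^{-1}|D|\phi_0-\eta_*$, with the inverse taken on functions of mean zero. This is a smooth solution of \eqref{tw}, and $\eta_*\to0$ in $C^\infty$ as $|\gamma|\to\infty$. The operator $G[\eta]:\mathring C^{1,\alpha}\to\mathring C^{0,\alpha}$ is invertible and depends continuously on $\eta\in C^{1,\alpha}$ \cite[Propositions 2.5 and 2.7]{Ng}. Therefore $\phi_*\to\phi_0$ in $C^{1,\alpha}$, and by the maximum principle
\[
P_*\to e^{y|D|}\phi_0-\phi_0-y\qquad\text{locally uniformly in }\{y<0\}.
\]
The limit vanishes on $\{y=0\}$, where its $y$-derivative $|D|\phi_0-1$ is somewhere positive. So it is negative at some point $Y_1$ with $y<0$. Proposition \ref{prop:slide} then applies with one value of $K$ for all large $|\gamma|$, and Theorem \ref{theo:generic} completes the proof.
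\end{proof}

\section{Nonexistence for smooth pressures}\label{sec:smooth}
The right-hand side of \eqref{I} is an error term, caused by the bending and straining of the integral curves of $X_0$. For the pressure $\phi_*=\theta(x_1+y/\gamma)$ these curves are parallel straight lines. The obstruction is then exact, and much weaker perturbations suffice.

After reflecting $x_1$ we may assume that $\gamma>0$. Put
\[
e=\frac{\gamma e_1+e_y}{\g},\qquad e^\perp=\frac{\gamma e_y-e_1}{\g},\qquad m=\g\Big(1+\frac1\gamma\theta'(x_1+y/\gamma)\Big)>0 .
\]
Then $X_*=me$. Both $\phi_*$ and $m$ are invariant under translations along $e^\perp$, and the average of $m$ in $x$ is $\g$. On the universal cover we use the coordinates $t=e\cdot Y$ and $z=e^\perp\cdot Y$.

\subsection{The planar wave}
Since $\gamma+\theta'>0$, the relation $\theta(a+\vartheta(a))=-\gamma\vartheta(a)$ defines a function $\vartheta\in C^\infty(\T)$ with $\vartheta'>-1$. Conversely, every such $\vartheta$ arises from an admissible $\theta$.

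\begin{lemm}\label{lemm:planar}
The pressure $\phi_*$ generates a smooth wave of the form $\Omega_*=\{z<A(t)\}$. It violates the Rayleigh--Taylor condition at some point if and only if $\min\gamma|D|\vartheta<-1$. This can be arranged with $\|\theta\|_{C^1}$ arbitrarily small and $\Sigma_*$ a graph over $x$.
\end{lemm}

\begin{proof}
Let $\vartheta^\sharp$ be a bounded periodic holomorphic function in the lower half-plane whose real part on the axis is $\vartheta$. Define
\[
x_1+iy=Z(\zeta)=\zeta+(1-i/\gamma)^{-1}\vartheta^\sharp(\zeta).
\]
Note that $(1-i/\gamma)(x_1+iy)=(\g/\gamma)(t+iz)$. On the real axis,
\[
(1-i/\gamma)Z'=1+\vartheta'-i\,(1/\gamma+|D|\vartheta).
\]
The real part is positive there, and hence in the whole half-plane. So $Z$ is injective, and its image is a region $\{z<A(t)\}$ with $A'=-(1/\gamma+|D|\vartheta)/(1+\vartheta')$.

Set $\psi_*=\gamma(\RE\zeta-x_1)$. It is bounded and harmonic, and it satisfies the last condition in \eqref{system}. At the boundary point $Z(a)$ we have $x_1+y/\gamma=a+\vartheta(a)$, so $y+\phi_*=\gamma a-\gamma x_1=\psi_*$. Thus $\Omega_*$ is a wave. Since $X_*\cdot\nu=-mA'(1+A'^2)^{-1/2}$, the criterion follows.

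The Hilbert transform is unbounded on $L^\infty$. So we can choose $\vartheta$ with arbitrarily small $C^1$ norm and $-1-\gamma^2/2<\min\gamma|D|\vartheta<-1$. Then $\theta$ is small in $C^1$, and on the real axis
\[
(1+\gamma^{-2})\RE Z'=1+\vartheta'+\gamma^{-2}(1+\gamma|D|\vartheta)>\tfrac12+\vartheta'>0 .
\]
Hence $\Sigma_*$ is a graph over $x$.
\end{proof}

\subsection{An exact obstruction}
Fix a Cantor set $\cC\subset\T$ of positive measure. Let $I_1,I_2,\dots$ be its complementary intervals, with midpoints $c_j$, and put
\[
r_j=|I_j|/4,\qquad L_j=[c_j-r_j,c_j+r_j],\qquad\eps_j=\exp(-r_j^{-1/2}).
\]
Fix $b\in C_c^\infty(-1,1)$ with $\int b=1$, and define
\[
\beta_n(x_2)=\sum_{j\ge n}\eps_j\,b\Big(\frac{x_2-c_j}{r_j}\Big).
\]
The supports are disjoint, and $\eps_jr_j^{-k}\to0$ for each $k$. So $\beta_n$ is smooth and $\beta_n\to0$ in $C^\infty(\T)$. We also set $\beta_\infty=0$.

For a wave with pressure $\phi_*+\beta_n$, let
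\[
U(Y)=\int_0^\infty P(Y+se)\,ds,\qquad Q(Y)=\int_0^\infty\chi(Y+se)\,ds .
\]
Both vanish for large $y$. The function $U$ is locally Lipschitz, with $|U|\le C(1+y^2)$, and $Q$ is the length of fluid on the ray from $Y$. Since $X=me+\beta_n'e_2$, integrating \eqref{identity} along these rays gives
\begin{equation}\label{U}
\Delta U=m\chi-\p_2(\beta_n'Q).
\end{equation}

\begin{lemm}\label{lemm:exact}
Let $\Omega$ be a wave with pressure $\phi_*+\beta_n$ and connected air sections.
\begin{itemize}
\item[(i)] $U=0$ at every air point with $x_2\notin\bigcup_{j\ge n}\operatorname{int}L_j$.
\item[(ii)] If $n<\infty$, then $(1-\chi)Q=0$ a.e.\ on $\{x_2\in\cC\}$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Let $I$ be an open interval on which $\beta_n=0$. The air above $I$, that is, the set of air points with $x_2\in I$, is connected. On it $U$ is harmonic by \eqref{U}, and $U$ vanishes for large $y$. So $U=0$ there. The union of such intervals is dense in the complement of $\bigcup_{j\ge n}\operatorname{int}L_j$, and $U$ is continuous.

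(ii) For almost every $x_2^0\in\cC$, the set $\Sigma\cap\{x_2=x_2^0\}$ has zero $d$-dimensional measure. Fix such a value and an air point in this section. Write $\xi=(z,x_3,\dots,x_d)\in\Rr^{d-1}$. Around the point, take a small box in the variables $(t,x_2,\xi)$, compactly contained in the air, in which $\xi$ ranges over a cube $J$. In this box $U$ and $Q$ do not depend on $t$. By dominated convergence,
\begin{equation}\label{Qconv}
Q(x_2,\cdot)\to Q(x_2^0,\cdot)\quad\text{in }L^1(J)\qquad\text{as }x_2\to x_2^0 .
\end{equation}
Choose a sequence $j\to\infty$ along which $I_j$ shrinks to $x_2^0$. By \eqref{U} and (i), for large $j$,
\begin{equation}\label{strip}
(\p_2^2+\Delta_\xi)U=-\p_2(\beta_n'Q)\ \text{ in }I_j\times J,\qquad U=0\ \text{ in }(I_j\setminus\operatorname{int}L_j)\times J .
\end{equation}

We claim that for every compact $J'\subset J$,
\begin{equation}\label{Usmall}
\|U\|_{L^1(L_j\times J')}\le C\eps_jr_j .
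\end{equation}
On $L_j\times J$ write $U=U_1+U_2$, where $U_1\in H_0^1$ solves the equation in \eqref{strip}. Then $\|\na U_1\|_{L^2}\le\|\beta_n'Q\|_{L^2}\le C\eps_jr_j^{-1/2}$. Poincar\'e's inequality in $x_2$ gives $\|U_1\|_{L^2}\le C\eps_jr_j^{1/2}$, so $\|U_1\|_{L^1}\le C\eps_jr_j$. The function $U_2$ is harmonic, is bounded uniformly in $j$, and vanishes on $\p L_j\times J$. Comparison with sums of the harmonic functions $e^{\pm\xi_i/r_j}\cos((x_2-c_j)/r_j)$ gives $|U_2|\le Ce^{-c/r_j}$ on $L_j\times J'$. Since $e^{-c/r_j}=o(\eps_j)$, the claim follows.

For $\omega\in C_c^\infty(J)$, test \eqref{strip} against
\[
w=\omega(\xi)-\tfrac12(x_2-c_j)^2\Delta_\xi\omega(\xi).
\]
No cutoff in $x_2$ is needed, since $U$ and $\beta_n'$ vanish on $I_j\setminus L_j$. We obtain
\[
-\frac12\int_{L_j\times J}(x_2-c_j)^2\,U\,\Delta_\xi^2\omega=-\int_{L_j\times J}(x_2-c_j)\,\beta_n'\,Q\,\Delta_\xi\omega .
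\]
The left side is $O(\eps_jr_j^3)$ by \eqref{Usmall}. By \eqref{Qconv} and $\int b=1$, the right side is
\[
\eps_jr_j\Big(\int_JQ(x_2^0,\xi)\,\Delta_\xi\omega\,d\xi+o(1)\Big).
\]
So the last integral vanishes. Hence $Q$ is weakly harmonic, in the variables $(t,\xi)$, throughout the air section $\{x_2=x_2^0\}\setminus\overline\Omega$. This section is connected, and $Q$ vanishes for large $y$. Therefore $Q=0$ a.e.\ in it.
\end{proof}

\subsection{Convergence to the planar wave}
To contradict Lemma \ref{lemm:exact}(ii), we show that any waves for the pressures $\phi_*+\beta_n$ would converge to $\Omega_*$. The limit is identified by the following uniqueness result.

\begin{lemm}\label{lemm:unique}
Let $U\not\equiv0$ be a continuous function on $M$ that vanishes for large $y$, with $|U|\le C(1+y^2)$. Suppose that
\[
\Delta U=m\rho,\qquad0\le\rho\le1,\qquad(1-\rho)U=0\ \text{ a.e.}
\]
Then $\rho$ is the indicator function of a translate of $\Omega_*$ along $e^\perp$.
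\end{lemm}

\begin{proof}
By elliptic regularity $U\in W^{2,p}_{\rm loc}$ for all $p<\infty$. So $U\in C^1$, and $\na U$ and $\Delta U$ vanish a.e.\ on $\{U=0\}$. It follows that $\rho=\mathbf 1_{\{U\ne0\}}$ a.e.

\emph{Step 1. $U$ is nonnegative, and positive at large depth.} Let $v=e^\perp\cdot\na U$. On the open set $\{v\ne0\}$ we have $U\ne0$ a.e., so $\Delta U=m$ and $\Delta v=e^\perp\cdot\na m=0$. Hence $v_+$ and $v_-$ are subharmonic on $M$.

Denote averages in $x$ by a bar. The function $U-\overline U$ has zero average, polynomial growth and bounded Laplacian. By Fourier series in $x$ and interior estimates, its gradient is bounded. Thus
\begin{equation}\label{v}
v=\overline v+O(1),\qquad\overline v=(\gamma/\g)\,\overline U{}' .
\end{equation}
Since $\overline U$ is convex and vanishes for large $y$, we have $\overline v\le0$. So $v_+$ is bounded. Its average is convex, bounded and zero for large $y$, and therefore $v_+=0$. Integrating along $e^\perp$ gives $U\ge0$ and $v\not\equiv0$. The average of $v_-$ is then a nonzero convex function that vanishes for large $y$, so it tends to infinity as $y\to-\infty$. By \eqref{v}, both $-v$ and $U$ are positive for all sufficiently negative $y$.

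\emph{Step 2. Comparison.} Let $U_*$ be the function associated with $\Omega_*$, and let $U_*^h=U_*(\cdot-he^\perp)$. By \eqref{U} and Lemma \ref{lemm:exact}(i) with $n=\infty$, these functions satisfy the hypotheses of the lemma, so Step 1 applies to them. At large depth $D=U-U_*^h$ is harmonic with polynomial growth. Hence $D=a_0+a_1y+o(1)$ as $y\to-\infty$. At large depth we also have $\overline{U_*}{}''=\g$, so $a_1$ is a nonconstant affine function of $h$. Choose $h$ with $a_1=0$; then $D$ is bounded.

On $\{D>0\}$ we have $U>0$, so $\Delta D\ge0$. Thus $D_+$ is subharmonic, bounded and zero for large $y$, and it vanishes as in Step 1. The same holds for $D_-$. Hence $U=U_*^h$, and taking Laplacians gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:smooth}]
The statements about $\Omega_*$ are contained in Lemma \ref{lemm:planar}. Suppose that $\Omega_*$ violates the Rayleigh--Taylor condition, and that for infinitely many $n$ the pressure $\phi_*+\beta_n$ has a wave $\Omega_n$ with connected air sections. Translations along $e^\perp$ preserve the pressure and map waves to waves. So we may assume that $\sup_{\Omega_n}y=0$. By Lemma \ref{lemm:P}, the $P_n$ are Lipschitz uniformly in $n$.

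\emph{Step 1. Nondegeneracy.} Let $p(y)=\int_{\T^d}P_n\,dx$, and let $S(y)$ be the measure of the slice of $\Omega_n$ at height $y$. Integrating \eqref{identity} in $x$, and then in $y$ from above, gives
\[
-p'(y)=\g^{-1}\int_{\T^d}\chi_nm\,dx\ge c\,S(y).
\]
Since $\Omega_n$ is connected, $S>0$ for $y<0$, and so $p>0$ there. If the slice is not all of $\T^d$, each of its points lies within distance $CS^{1/d}$ of a zero of $P_n$. In that case $p\le CS^{1+1/d}$. In all cases, therefore,
\[
-p'\ge c\min\{p^{d/(d+1)},1\}\qquad\text{for }y<0 .
\]
It follows that $p(-1)\ge c>0$, uniformly in $n$.

\emph{Step 2. The limit.} Along a subsequence, $P_n\to P$ and $U_n\to U$ locally uniformly, and $\chi_n\to\rho$ weakly-$*$ in $L^\infty$. By Step 1, $e\cdot\na U=-P\not\equiv0$. The $Q_n$ are locally bounded uniformly in $n$, and $\beta_n'\to0$, so \eqref{U} gives $\Delta U=m\rho$. The measure of $\bigcup_{j\ge n}L_j$ tends to zero, so Lemma \ref{lemm:exact}(i) gives $(1-\rho)U=0$. By Lemma \ref{lemm:unique}, after one more translation, $\rho=\chi_*$.

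Since the limit is an indicator function, $\chi_n\to\chi_*$ in $L^1_{\rm loc}$, and hence $Q_n\to Q_*$ in $L^1_{\rm loc}$. Lemma \ref{lemm:exact}(ii) now yields
\[
(1-\chi_*)Q_*=0\qquad\text{a.e. on }\{x_2\in\cC\}.
\]
The left side does not depend on $x_2$, and $\cC$ has positive measure. So this holds a.e.\ on $M$. But $e\cdot\nu<0$ at some point of $\Sigma_*$. From all air points near it, the ray in the direction $e$ enters the fluid, so $Q_*>0$ at these points. This is a contradiction.
\end{proof}

\end{document}
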